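\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\NC}{\mathcal{N\!C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nx}{\operatorname{next}}

\title[Normalized Matchings and the Sperner Property]{Normalized Matchings and the Sperner Property for Noncrossing Partition Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lattice of noncrossing partitions of an $n$-element set has the normalized matching (LYM) property. This strengthens both its strong Sperner property and the existence of a symmetric chain decomposition. The proof is an explicit flow, which also works for $m$-divisible noncrossing partitions from the largest rank upwards. We further show that the $m$-divisible noncrossing partition posets of types $A$ and $B$ are Sperner for every $m$, and that those of any irreducible well-generated reflection group of rank $r$ are strongly Sperner for $m\geq 2r-1$. These are partial answers to a question of D.~Armstrong.
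\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

G.~Kreweras \cite{kreweras} ordered the noncrossing partitions of $[n]=\{1,\ldots,n\}$ by refinement and obtained a graded, self-dual lattice $\NC_n$. P.~Edelman \cite{edelman} studied the noncrossing partitions of $[mn]$ whose block sizes are divisible by $m$. Both posets belong to a family $\NC_W^{(m)}$, indexed by a well-generated reflection group $W$ and an integer $m\geq1$, which is due to D.~Armstrong \cite{armstrong}. For $m=1$ one obtains the noncrossing partition lattice $\NC_W$, and $\NC_n$ corresponds to the symmetric group $G(1,1,n)$.

A graded poset is \emph{Sperner} if no antichain is larger than the largest rank. It is \emph{strongly Sperner} if, for every $s$, no union of $s$ antichains is larger than the union of the $s$ largest ranks. R.~Simion and D.~Ullman \cite{simion} proved that $\NC_n$ is strongly Sperner by partitioning it into Boolean lattices placed symmetrically about the middle. V.~Reiner \cite{reiner} and P.~Hersh \cite{hersh} found symmetric decompositions in type $B$. H.~M\"uhle \cite{muehle} found them for the groups $G(d,d,n)$, and treated the strong Sperner property of the exceptional lattices by computer (see, however, Remark~\ref{rem:criterion}). Symmetric chain decompositions for other planar configurations appear in \cite{dougherty}.

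Symmetric decompositions have two limitations. First, they do not yield the \emph{normalized matching property}, which requires the elements covering a subset of one rank to fill at least the same proportion of the next rank. M\"uhle checked this property by computer for most exceptional groups of rank at most $4$ \cite[Proposition~4.2]{muehle}. To our knowledge it was not known for any of the infinite families in unbounded rank. Second, they are unavailable for $m\geq2$, where the rank numbers are not symmetric. This leaves two questions.

\begin{question}\label{qu:nmp}
Does $\NC_W^{(m)}$ have the normalized matching property?
\end{question}

\begin{question}[{\cite[Open Problem~3.5.12]{armstrong}}]\label{qu:ssp}
Is $\NC_W^{(m)}$ strongly Sperner?
\end{question}

A positive answer to the first question implies one to the second, which is recorded in \cite{muehle} as open for $m\geq2$. Our main result answers Question~\ref{qu:nmp} for Kreweras' lattice.

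\begin{theorem}\label{thm:main}
For every $n\geq1$ the lattice $\NC_n$ has the normalized matching property. More generally, for $W=G(1,1,n)$ and any $m\geq1$, the poset $\NC_W^{(m)}$ has a normalized flow between ranks $k$ and $k+1$ whenever $k=0$ or $(m+1)(k+1)\geq n-1$. In particular, it has the normalized matching property, and is strongly Sperner, whenever $n\leq 2m+3$.
\end{theorem}

In probabilistic terms, one can merge blocks two at a time so that the partition is, at every step, uniformly distributed among the noncrossing partitions with that number of blocks. Couplings of this kind are known for growing uniform trees by adding leaves \cite{luczak,fleurat}, which is a different order. Normalized flows were used by C.~Gaetz and Y.~Gao \cite{gaetz} for the absolute order on an entire reflection group, rather than on the interval below a Coxeter element.

The proof has two steps. We first find a family of merging rules whose inflow at a partition depends only on its block sizes. This step is inspired by J.~Pitman's treatment of random forests through the masses of their components \cite{pitman}. We then solve the resulting linear problem by marking a random set of tokens in the blocks and merging an unmarked block. A suitable distribution of the number of marks makes all error terms cancel.

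A simpler merging rule settles the Sperner property for all $m$ in types $A$ and $B$.

\begin{theorem}\label{thm:sperner}
Let $W$ be $G(1,1,r+1)$ or $G(2,1,r)$, where $r\geq1$, and let $m\geq1$. Then $\NC_W^{(m)}$ can be partitioned into saturated chains, each of which meets rank $\lfloor (r+1)/(m+1)\rfloor$. Consequently it is Sperner and rank-unimodal, and it is strongly Sperner if $m\geq r+1$.
\end{theorem}

Finally, a short case-free argument leaves only finitely many values of $m$ open in Question~\ref{qu:ssp} for each group.

\begin{proposition}\label{prop:large}
If $W$ is an irreducible well-generated complex reflection group of rank $r\geq1$ and $m\geq 2r-1$, then $\NC_W^{(m)}$ is strongly Sperner.
\end{proposition}

We do not answer either question in full. In particular, we do not prove the normalized matching property of $\NC_W$ for the other infinite families, nor the strong Sperner property in type $A$ when $m\geq2$ and $n>2m+3$.

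Section~\ref{sec:prelim} fixes the terminology. Theorem~\ref{thm:main} is proved in Section~\ref{sec:flow}, and the other two results in Section~\ref{sec:remaining}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partially Ordered Sets}
Let $\PP$ be a finite graded poset, let $P_k$ be its set of elements of rank $k$, and put $N_k=|P_k|$. For $X\subseteq P_k$ let $\nabla X$ be the set of elements that cover an element of $X$. The poset has the \emph{normalized matching property} if
\begin{equation}\label{eq:nmp}
	\frac{|\nabla X|}{N_{k+1}}\geq\frac{|X|}{N_k}
\end{equation}
for all $X\subseteq P_k$ and all $k$ below the top rank.

A \emph{normalized flow} between ranks $k$ and $k+1$ assigns nonnegative numbers to the cover relations between these ranks, so that all elements of $P_k$ have the same positive outflow and all elements of $P_{k+1}$ have the same inflow. The flow leaving $X$ ends in $\nabla X$, so a normalized flow implies \eqref{eq:nmp}. Up to scaling, the notion is self-dual.

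Suppose that there are normalized flows between all consecutive ranks. Using them as transition probabilities produces a random maximal chain whose element of rank $k$ is uniform in $P_k$. Hence every union $X$ of $s$ antichains satisfies the \emph{LYM inequality}
\[
	\sum_{x\in X}\frac{1}{N_{\rk(x)}}\leq s,
\]
and so $\PP$ is strongly Sperner. If $\PP$ is also rank-symmetric and rank-unimodal, then it has a symmetric chain decomposition \cite{griggs}. See \cite{engel} for background.

Even a symmetric Boolean decomposition does not imply \eqref{eq:nmp}. Take the Boolean lattice on $\{1,2,3,4\}$ and insert three new elements between $\{1\}$ and $\{1,2,3\}$. The three other atoms are covered by only six of the nine elements of rank $2$.

We will use the following standard consequence of Hall's theorem.

\begin{lemma}\label{lem:hall}
Consider a bipartite multigraph with parts $X$ and $Z$. If every $x\in X$ has positive degree, and $\deg(z)\leq\deg(x)$ for every edge $xz$, then some matching covers $X$.
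\end{lemma}
\begin{proof}
Give the edge $xz$ the weight $1/\deg(x)$. The total weight is $1$ at each vertex of $X$ and at most $1$ at each vertex of $Z$. This implies Hall's condition.
\end{proof}

\subsection{Noncrossing Partitions}
Let $W$ be an irreducible well-generated complex reflection group of rank $r$, with identity $\varepsilon$ and Coxeter element $\gamma$. Let $\ell(w)$ be the least number of reflections with product $w$, and write $u\leq_T w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. The elements of $\NC_W^{(m)}$ are the tuples $(w_0;w_1,\ldots,w_m)$ with
\[
	w_0w_1\cdots w_m=\gamma\quad\text{and}\quad\ell(w_0)+\cdots+\ell(w_m)=r.
\]
One tuple lies below a second tuple $(w'_0;w'_1,\ldots,w'_m)$ if $w_i'\leq_T w_i$ for all $i\geq1$. This poset is graded by $\ell(w_0)$.

A partition of points on a circle is \emph{noncrossing} if the convex hulls of its blocks are disjoint, and \emph{$m$-divisible} if all block sizes are multiples of $m$.

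\begin{proposition}[{\cite[Sections~4.3 and~4.5]{armstrong}}]\label{prop:models}
For $W=G(1,1,n)$, the poset $\NC_W^{(m)}$ is isomorphic to the refinement order on the $m$-divisible noncrossing partitions of $mn$ points. A partition with $J$ blocks has rank $n-J$.

For $W=G(2,1,n)$, it is isomorphic to the refinement order on the $m$-divisible noncrossing partitions of $2mn$ points that are invariant under the half-turn $x\mapsto-x$. A partition with $j$ pairs of blocks $A\neq-A$ has rank $n-j$.
\end{proposition}

\section{A Normalized Flow on $\NC^{(m)}_{G(1,1,n)}$}\label{sec:flow}

\subsection{The Setup}\label{sec:setup}
Let $\pi$ be a noncrossing partition. A block with $s$ elements divides the circle into $s$ arcs, its \emph{gaps}, and every other block lies in one of them. Thicken the convex hull of each block slightly, so that it has one side facing each gap. The remaining parts of the disk are the \emph{regions}.

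Join a block to a region if they share a side. Every side cuts the disk in two, so this graph is a tree. Deleting a block from the tree leaves one component for each of its gaps. Two blocks can be merged without creating a crossing exactly when they are adjacent to a common region.

For distinct blocks $A$ and $C$, let $\nx_\pi(A,C)$ be the first block after $A$ on the path from $A$ to $C$. Thus $\nx_\pi(A,C)=B$ if and only if $A$ and $B$ can be merged and either $B=C$, or $A$ and $C$ lie in different gaps of $B$.

Conversely, the partitions from which a block $D$ of $\sigma$ arises by one merge are obtained by \emph{splitting} $D=A\uplus B$ into two nonempty cyclic intervals. We regard the pair $(A,B)$ as ordered.

\begin{lemma}\label{lem:split}
Let $D$ be a block of $\sigma$, and fix the sizes of $A$ and $B$. There are $|D|$ splittings of $D$ with these sizes. For each gap of $D$, exactly $|B|-1$ of them make it a gap of $B$ that does not contain $A$. In particular, if $C\neq D$ is a block of $\sigma$, then exactly $|B|-1$ of the resulting partitions $\pi$ satisfy $\nx_\pi(A,C)=B$.
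\end{lemma}
\begin{proof}
The splittings are the $|D|$ rotations of one splitting. The gaps of $B$ not containing $A$ are the $|B|-1$ gaps of $D$ that lie between consecutive elements of the interval $B$. A given gap of $D$ takes each of these positions for exactly one rotation. For the last claim, use the gap containing $C$.
\end{proof}

\subsection{A Reduction to Block Sizes}
For the rest of this section fix $m$, $n$ and a rank $k$ with $0\leq k\leq n-2$, and put
\[
	J=n-k,\qquad \delta=1-\frac1m,\qquad L=k+2+\delta(J-2).
\]
The \emph{excess} of a block $A$ is $y_A=|A|/m-1$. In rank $k$ the excesses form a composition of $k$ with $J$ parts, and in rank $k+1$ they form a composition of $k+1$ with $J-1$ parts. Throughout, compositions may have zero parts.

A \emph{weighting of total $\mu$} assigns a number $h_y(a,b)$ to each composition $y=(y_1,\ldots,y_J)$ of $\mu$ and each ordered pair of distinct indices $a,b$. We require that it be invariant under simultaneous permutation of the parts and the indices. Its \emph{inflow} is the following function on the compositions $z$ of $\mu+1$ with $J-1$ parts:
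\[
	I[h](z)=\sum_{i=1}^{J-1}\ \sum_{\substack{x,x'\geq0\\x+x'=z_i-1}}h_{(x,\,x',\,z_1,\ldots,z_{i-1},z_{i+1},\ldots,z_{J-1})}(1,2).
\]
The inflow is linear in $h$. It does not change if $h_y(a,b)$ is replaced by $h_y(b,a)$, because we may exchange $x$ and $x'$.

\begin{lemma}\label{lem:reduction}
Let $h$ be a weighting of total $k$. Suppose that for each $y$ there are numbers $\Theta_y(a)\geq0$ with $\sum_a\Theta_y(a)=1$, such that
\begin{enumerate}
	\item[(a)] $h_y(a,b)\geq(y_b+\delta)\,\Theta_y(a)$ for all $a\neq b$,
	\item[(b)] $\sum_{b\neq a}h_y(a,b)=L\,\Theta_y(a)$ for all $a$,
	\item[(c)] $I[h]$ is constant.
\end{enumerate}
Then there is a normalized flow between ranks $k$ and $k+1$.
\end{lemma}
\begin{proof}
Define
\[
	\theta_y(a,c)=\frac{h_y(a,c)-(y_c+\delta)\Theta_y(a)}{y_a+2-\delta}.
\]
This is nonnegative by (a). Since $L-\sum_{c\neq a}(y_c+\delta)=y_a+2-\delta$, condition (b) gives $\sum_{c\neq a}\theta_y(a,c)=\Theta_y(a)$.

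Let $\pi$ have rank $k$, and index its excesses by its blocks. For each ordered pair $(A,C)$ of distinct blocks, send the amount $\theta(A,C)$ from $\pi$ to the partition obtained by merging $A$ with $\nx_\pi(A,C)$. The outflow of $\pi$ is $1$.

Now let $\sigma$ have rank $k+1$ and excesses $z$. Fix a block $D$ of $\sigma$ and integers $x,x'\geq0$ with $x+x'=y_D-1$. Consider the $m(x+x'+2)$ splittings of $D$ with $y_A=x$ and $y_B=x'$. They all produce the same excesses, and hence the same values of $h$, $\Theta$ and $\theta$. The pair $(A,B)$ sends flow to $\sigma$ for each of these splittings. By Lemma~\ref{lem:split}, a pair $(A,C)$ with $C\neq B$ does so, by merging $A$ with $B$, for $|B|-1=m(x'+\delta)$ of them. The total contribution is
\begin{multline*}
	m(x'+\delta)\bigl(\Theta(A)-\theta(A,B)\bigr)+m(x+x'+2)\,\theta(A,B)\\
	=m\bigl((x'+\delta)\Theta(A)+(x+2-\delta)\theta(A,B)\bigr)=m\,h(A,B).
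\end{multline*}
Summing over $D$, $x$ and $x'$ shows that the inflow of $\sigma$ is $m\,I[h](z)$. This is constant by (c).
\end{proof}

\subsection{A First Family of Weightings}
Let $y$ be a composition of $k$, and give its $i$th part $y_i$ distinguishable \emph{tokens}. For a set $M$ of tokens, let $v=v(M)$ be the composition in which $v_i$ counts the tokens of $M$ in part $i$. For $\mu\leq k$, the \emph{lift} of a weighting $g$ of total $\mu$ is the weighting of total $k$ given by
\[
	\widehat g_y(a,b)=\EE\bigl[g_{v(M)}(a,b)\bigr],
\]
where $M$ is a uniformly random set of $\mu$ tokens.

\begin{lemma}\label{lem:lift}
Let $z$ be a composition of $k+1$ with $J-1$ parts, and let $M'$ be a uniformly random set of $\mu+1$ of its tokens. Then
\[
	I[\widehat g\,](z)=\frac{k+1}{\mu+1}\,\EE\bigl[I[g](v(M'))\bigr].
\]
\end{lemma}
\begin{proof}
Order the tokens of each part of $z$ linearly. A term $(i,x,x')$ in the definition of the inflow corresponds to a token $\tau$, namely the one in part $i$ with $x$ tokens before it and $x'$ after it. The tokens of the split composition are the tokens other than $\tau$.

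Thus $\binom{k}{\mu}I[\widehat g\,](z)$ is a sum over pairs $(\tau,M)$ with $|M|=\mu$ and $\tau\notin M$. Group these pairs by $M'=M\cup\{\tau\}$. The terms belonging to one set $M'$ are exactly the terms of $I[g](v(M'))$. Finally, $\binom{k+1}{\mu+1}/\binom{k}{\mu}=(k+1)/(\mu+1)$.
\end{proof}

Let $u=u(v)$ denote the number of zero parts of a composition $v$. If $v$ is a composition of $\mu$ with $J$ parts, then $u\geq J-\mu$. We may therefore define weightings of total $\mu$ by
\[
	s_v(a,b)=\one[v_a=0]\,\frac{v_b}{u}\quad(\mu\leq J-1),\qquad
	q_v(a,b)=\frac{\one[v_a=0]}{u-\one[v_b=0]}\quad(\mu\leq J-2).
\]
For $\mu\leq k$ let $S_\mu$ and $Q_\mu$ be their lifts. With $M'$ as in Lemma~\ref{lem:lift}, put
\[
	G_\mu(z)=\frac{k+1}{\mu+1}\,\EE\left[\frac{1}{u(v(M'))+1}\right].
\]
We write $\equiv$ for equality of functions of $z$ up to an additive constant.

\begin{lemma}\label{lem:SQ}
We have $I[S_\mu]\equiv-(J-1-\mu)\,G_\mu$ and $I[Q_\mu]\equiv J\,G_\mu$.
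\end{lemma}
\begin{proof}
Let $w$ be a composition of $\mu+1$ with $J-1$ parts, of which $u'$ are zero. Only splittings with $x=0$ contribute to $I[s](w)$ and $I[q](w)$, and there is one for each positive part $w_i$. The split composition has $u'+1$ zero parts if $w_i\geq2$, and $u'+2$ zero parts if $w_i=1$. In both cases $s$ takes the value $(w_i-1)/(u'+1)$ and $q$ takes the value $1/(u'+1)$. There are $J-1-u'$ positive parts, so
\begin{align*}
	I[s](w)&=\frac{\mu+1-(J-1-u')}{u'+1}=1-\frac{J-1-\mu}{u'+1},\\
	I[q](w)&=\frac{J-1-u'}{u'+1}=\frac{J}{u'+1}-1.
\end{align*}
Now apply Lemma~\ref{lem:lift}.
\end{proof}

The weightings $S_\mu$ see only the tokens in $M$, whereas condition (a) of Lemma~\ref{lem:reduction} involves all tokens. The next weighting accounts for the others. For $0\leq\mu\leq\min\{k,J-2\}$ put
\[
	(T_\mu)_y(a,b)=\EE\left[\one[v_a=0]\left(\frac{y_b-v_b}{u}+\one[v_b=0]\,\frac{y_a}{u(u-1)}\right)\right],
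\]
where again $v=v(M)$ for a uniformly random set $M$ of $\mu$ tokens.

\begin{lemma}\label{lem:T}
We have $T_k=0$ if $k\leq J-2$, and $I[T_\mu]=\frac{k-\mu}{\mu+1}\,I[S_{\mu+1}]$ if $\mu<k$.
\end{lemma}
\begin{proof}
If $\mu=k$, then $v=y$ and both summands vanish. Let $\mu<k$. We may exchange $a$ and $b$ in the second summand without changing the inflow. Since $\frac1u+\frac1{u(u-1)}=\frac1{u-1}$, this turns $T_\mu$ into
\[
	\EE\left[\one[v_a=0]\,\frac{y_b-v_b}{u-\one[v_b=0]}\right]
	=\binom{k}{\mu}^{-1}\sum_{M}\ \sum_{\tau}\frac{\one[v_a=0]}{u\bigl(v(M\cup\{\tau\})\bigr)},
\]
where $\tau$ runs over the tokens of part $b$ outside $M$. Grouping the terms by $M\cup\{\tau\}$ gives $\binom{k}{\mu+1}\binom{k}{\mu}^{-1}(S_{\mu+1})_y(a,b)$, as required.
\end{proof}

\subsection{A Second Family of Weightings}
Let $0\leq\mu\leq\min\{k,J-2\}$. Call a pair $(\lambda,\nu)$ of nonnegative reals \emph{admissible} for $\mu$ if $\lambda\mu+\nu J=2/m$. For such a pair define
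\[
	H_\mu=T_\mu+(1+\lambda)S_\mu+(\delta+\nu)Q_\mu,\qquad
	(\Theta_\mu)_y(a)=\EE\left[\frac{\one[v_a=0]}{u}\right].
\]
Note that $\sum_a(\Theta_\mu)_y(a)=1$.

\begin{lemma}\label{lem:H}
The weighting $H_\mu$ and the numbers $\Theta_\mu$ satisfy conditions \emph{(a)} and \emph{(b)} of Lemma~\ref{lem:reduction}. Moreover,
\[
	I[H_\mu]\equiv\beta_\mu G_\mu-\alpha_\mu G_{\mu+1},
\]
where the last term is omitted if $\alpha_\mu=0$, and
\[
	\alpha_\mu=\frac{(k-\mu)(J-2-\mu)}{\mu+1},\qquad
	\beta_\mu=\mu+1-\frac Jm+\nu J-\lambda(J-1-\mu).
\]
\end{lemma}
\begin{proof}
Fix a set $M$ with $v_a=0$; the other sets contribute nothing. The contributions of $M$ to $T_\mu$, $S_\mu$ and $Q_\mu$ at $(a,b)$ are at least $(y_b-v_b)/u$, $v_b/u$ and $1/u$, respectively. This proves (a).

Summed over $b\neq a$, the same contributions are
\[
	\frac{k-\mu-y_a}{u}+\frac{y_a}{u}=\frac{k-\mu}{u},\qquad\frac{\mu}{u},\qquad\frac{J-u}{u}+1=\frac Ju.
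\]
Now (b) follows from $(k-\mu)+(1+\lambda)\mu+(\delta+\nu)J=k+\delta J+2/m=L$.

The formula for the inflow follows from Lemmas~\ref{lem:SQ} and~\ref{lem:T}, since the coefficient of $G_\mu$ is $(\delta+\nu)J-(1+\lambda)(J-1-\mu)=\beta_\mu$.
\end{proof}

Conditions (a) and (b) are preserved by convex combinations. It remains to choose one in which the functions $G_\mu$ cancel.

\begin{proposition}\label{prop:flow}
If $(m+1)(k+1)\geq n-1$, then there is a normalized flow between ranks $k$ and $k+1$.
\end{proposition}
\begin{proof}
The hypothesis says that $m(k+1)\geq J-2$. Let $\mu_0$ be the least nonnegative integer with $m(\mu_0+1)\geq J-2$, and let $\mu_1=\min\{k,J-2\}$. Then $\mu_0\leq\mu_1$. Furthermore $\alpha_{\mu_1}=0$, and $\alpha_\mu>0$ for $\mu<\mu_1$.

The pair $(\lambda,\nu)=(0,2/(mJ))$ is admissible for every $\mu$, and it gives
\[
	\beta_\mu=\mu+1-\frac{J-2}{m}.
\]
This is nonnegative for $\mu=\mu_0$ and positive for $\mu>\mu_0$. We use this pair for all $\mu>\mu_0$.

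We claim that some admissible pair gives $\beta_{\mu_0}=0$. If $\mu_0=0$, then admissibility does not restrict $\lambda$, and we increase $\lambda$ until $\beta_0$ vanishes. If $\mu_0\geq1$, then $m\mu_0<J-2$ by minimality. The admissible pair $(2/(m\mu_0),0)$ therefore gives
\[
	\beta_{\mu_0}=\left(\mu_0-\frac{J-2}{m}\right)+\left(1-\frac{2(J-1)}{m\mu_0}\right)<0.
\]
The admissible pairs form a segment, so the claim follows by continuity.

With these choices, there are positive numbers $p_{\mu_0},\ldots,p_{\mu_1}$ with sum $1$ such that
\[
	p_\mu\beta_\mu=p_{\mu-1}\alpha_{\mu-1}\qquad\text{for }\mu_0<\mu\leq\mu_1.
\]
Put $h=\sum_\mu p_\mu H_\mu$ and $\Theta=\sum_\mu p_\mu\Theta_\mu$. By Lemma~\ref{lem:H}, conditions (a) and (b) hold, and
\[
	I[h]\equiv\sum_{\mu=\mu_0}^{\mu_1}p_\mu\bigl(\beta_\mu G_\mu-\alpha_\mu G_{\mu+1}\bigr).
\]
This sum telescopes to zero, because $\beta_{\mu_0}=\alpha_{\mu_1}=0$. Hence Lemma~\ref{lem:reduction} applies.
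\end{proof}

\begin{example}
Let $m=1$, $n=5$ and $k=2$. Then $h=\frac13H_0+\frac23H_1$. For $y=(2,0,0)$ we find $h(1,2)=\frac29$, $h(2,1)=\frac{11}9$ and $h(2,3)=\frac59$. For $y=(1,1,0)$ we find $h(1,2)=h(1,3)=\frac59$ and $h(3,1)=\frac89$. Hence
\[
	I[h](3,0)=\tfrac{11}9+\tfrac59+\tfrac29=2,\qquad I[h](2,1)=\tfrac89+\tfrac59+\tfrac59=2.
\]
This agrees with the ratio $N_2/N_3=20/10$ in $\NC_5$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:flow} covers the case $(m+1)(k+1)\geq n-1$. If $k=0$, then all compositions of $k+1$ agree up to order, so every weighting has constant inflow. We may then apply Lemma~\ref{lem:reduction} to $H_0$. For $n\leq2m+3$ these two cases include every $k$.

Let $m=1$. If $2(k+1)<n-1$, then $k'=n-2-k$ satisfies $2(k'+1)\geq n-1$. Since $\NC_n$ is self-dual \cite{kreweras}, the flow between ranks $k'$ and $k'+1$ yields one between ranks $k$ and $k+1$. So $\NC_n$ has normalized flows between all consecutive ranks.
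\end{proof}

\begin{corollary}
Every direct product of lattices $\NC_n$, and hence every interval of $\NC_n$, has the normalized matching property.
\end{corollary}
\begin{proof}
The rank numbers $\frac1n\binom nk\binom n{k+1}$ of $\NC_n$ are log-concave. By L.~H.~Harper's product theorem \cite{harper}, the class of posets with the normalized matching property and log-concave rank numbers is closed under direct products. The intervals of $\NC_n$ are such products \cite{kreweras}.
\end{proof}

\section{The Remaining Cases}\label{sec:remaining}

The Sperner property needs only matchings directed towards a largest rank. We obtain them on both sides of that rank by merging only the smallest blocks.

\begin{proof}[Proof of Theorem~\ref{thm:sperner}]
We use the models of Proposition~\ref{prop:models} and the tree of Section~\ref{sec:setup}, in which we choose a \emph{root}. In type $A$ the root is the block $R$ containing $1$, and we put $y_0=|R|/m-1$. In type $B$ the root is the unique vertex fixed by the half-turn. If it is a block $R$, put $y_0=|R|/(2m)$, and if it is a region, put $y_0=0$.

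Call the blocks other than the root \emph{ordinary}, where in type $B$ a pair $\pm A$ is counted once. In both types an element of rank $k$ has $r-k$ ordinary blocks, and their excesses add up to $k-y_0$. Let $U(\pi)$ be the number of ordinary blocks of $\pi$ of size $m$.

Define a bipartite multigraph between ranks $k$ and $k+1$ as follows. For each ordinary block $A$ of $\pi$ of size $m$, merge $A$ with the first block after it on the path to the root. In type $B$ do the same with $-A$; if there is no such block, merge $A$ with $-A$ instead. Join $\pi$ to the resulting partition $\sigma$, which covers $\pi$. Then
\begin{equation}\label{eq:up}
	\deg(\pi)=U(\pi),\qquad U(\pi)-U(\sigma)\in\{1,2\}\ \text{ for every edge }\pi\sigma.
\end{equation}

Next we count the edges at an element $\sigma$ of rank $k+1$, according to the block in which $A$ ends up. An ordinary block $D$ with $y_D=0$ accounts for no edge. If $y_D\geq1$, then $D$ accounts for $my_D-1$ edges, by Lemma~\ref{lem:split} applied to the gap of $D$ that faces the root.

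The root accounts for $my_0$ edges. In type $A$ these correspond to the cyclic intervals of $R$ of size $m$ that avoid $1$. In type $B$ they correspond to the pairs $\pm A$ of cyclic intervals of $R$ of size $m$. This includes the case $y_0=1$, in which $R=A\cup-A$.

There are $r-k-1-U(\sigma)$ ordinary blocks with positive excess. Therefore
\begin{equation}\label{eq:down}
	\deg(\sigma)=U(\sigma)+\Delta,\qquad\text{where }\Delta=(m+1)(k+1)-r.
\end{equation}

Let $k^*=\lfloor(r+1)/(m+1)\rfloor$. If $k\geq k^*$, then $\Delta\geq2$. By \eqref{eq:up} and \eqref{eq:down} we have $\deg(\sigma)>0$ for all $\sigma$, and $\deg(\sigma)\geq\deg(\pi)$ along every edge. Lemma~\ref{lem:hall} gives a matching that covers rank $k+1$.

If $k<k^*$, then $\Delta\leq1$, so $\deg(\pi)\geq\deg(\sigma)$ along every edge. At most $k$ ordinary blocks of $\pi$ have positive excess, and $2(k+1)\leq r+1$. Hence $\deg(\pi)\geq r-2k\geq1$, and Lemma~\ref{lem:hall} gives a matching that covers rank $k$.

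These matchings show that the rank numbers are unimodal with a maximum at $k^*$. Together they partition the poset into $N_{k^*}$ saturated chains that meet rank $k^*$, so it is Sperner.

If $m\geq r+1$, then $k^*=0$ and every chain starts in rank $0$. A union of $s$ antichains meets a chain $C$ in at most $\min\{s,|C|\}$ elements. This is the number of elements of $C$ in the lowest $s$ ranks, which are the $s$ largest ranks. So the poset is strongly Sperner.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
By the last paragraph of the previous proof, it suffices to match rank $j$ into rank $j-1$ for $1\leq j\leq r$. Join $x=(w_0;w_1,\ldots,w_m)$ of rank $j$ to those elements $x'$ of rank $j-1$ that arise by replacing one entry $w_i=\varepsilon$, with $i\geq1$, by a reflection and adjusting $w_0$. At most $r$ entries of $x'$ are reflections, so $\deg(x')\leq r$.

Write $w_0=t_1\cdots t_j$ as a product of reflections. A factor can be moved to the right, unchanged, by conjugating the factors it passes. Thus $\ell(w_0t_a^{-1})=j-1$ for every $a$. The factors are also distinct: two equal factors could be made adjacent, and the square of a reflection has length at most $1$.

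If $w_i=\varepsilon$, we may therefore replace $w_0$ by $w_0t_a^{-1}$ and $w_i$ by the reflection $(w_1\cdots w_{i-1})^{-1}t_a(w_1\cdots w_{i-1})$. At least $m-(r-j)$ of the entries $w_1,\ldots,w_m$ equal $\varepsilon$. Hence
\[
	\deg(x)\geq j(m-r+j)\geq m-r+1\geq r,
\]
and Lemma~\ref{lem:hall} gives the matching.
\end{proof}

\begin{remark}\label{rem:criterion}
The computer verification of the exceptional cases in \cite{muehle} uses Proposition~4.4 of that paper. It asserts that a graded poset is strongly Sperner if it is Sperner and remains so whenever a largest rank is repeatedly deleted. This implication fails in general.

Take minimal elements $x_1,\ldots,x_4$, maximal elements $y_1,\ldots,y_4$, and seven elements of middle rank, with relations
\[
	x_i<z<y_j\quad(1\leq i,j\leq4),\qquad x_1<p_i<y_i,\quad x_i<q_i<y_1\quad(2\leq i\leq4).
\]
The seven chains $\{x_1,z,y_1\}$, $\{x_i,q_i\}$ and $\{p_i,y_i\}$ show that this poset is Sperner. Deleting the middle rank leaves a complete bipartite order, and deleting one more rank leaves an antichain. Both are Sperner. Yet the twelve elements other than $x_1,z,y_1$ form a union of two antichains, and $12>7+4$.

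The strong Sperner property of $\NC_W$ for $G_{30}$ and for the exceptional groups of rank at least $5$ therefore needs a further check. None of our results depends on it.
\end{remark}

\end{document}
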